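\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\calclayout
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hw}{\widehat{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propn}[equation]{Proposition}

\begin{document}

\title[Gluing anti-self-dual spaces]{A short proof of the gluing theorem
for complete anti-self-dual spaces}
\author{Claude}
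\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary}
A metric on an oriented $4$-manifold is called anti-self-dual (ASD) if the
self-dual part $W^+$ of its Weyl tensor vanishes. The condition is
conformally invariant, and many of its known solutions come from gluing.
Donaldson and Friedman \cite{DF} treated connected sums of compact manifolds
by twistor methods, and Floer \cite{Fl} introduced an analytic method based on
cylindrical ends. Kovalev and Singer \cite{KS} developed the latter into a
theorem about any two ASD manifolds $X_1$, $X_2$ with asymptotically
cylindrical ends. Some of the ends are joined by a neck of length $2\rho$ to
form a manifold $X_\rho$, and the others are left free. For large $\rho$, the
ASD metrics near the glued metric are parameterized by the zeros of a map
\[
\sigma_\rho: H^{1,+}_1\oplus H^{1,-}_2\supset B\longrightarrow
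H^{2,+}_1\oplus H^{2,-}_2
\]
between finite-dimensional spaces attached to the $X_j$, and they have
polyhomogeneous expansions on the free ends. This is the main result of
\cite{KS}, the first theorem of its \S6. We give a simpler proof of it. The
precise statement is Theorem~\ref{main} in \S\ref{smain}.

The central difficulty is to control the linearized equations uniformly in
$\rho$. In \cite{KS} this is done by the `main estimate', which is proved by
contradiction. That argument uses weak limits on the infinite cylinder, the
invertibility of the model operator there, and approximate kernels and
cokernels, and it has to be applied to the adjoint operator as well. The
announcement \cite{KS0} uses an excision formula for the index in place of the
adjoint. Ache and Viaclovsky \cite{AV} later analyzed the indicial roots and
used them to repair a step in \cite{KS}. A general linear theory of long necks
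is developed by Langlais \cite{La}.

Here the uniform control comes from two commutator identities. All that is
needed about the operators on the $X_j$ is that they are Fredholm. There is no
compactness argument, index formula or inversion on the cylinder, and no
indicial root is computed.

\subsection{Strategy}
We make the linearized operator on $X_1\sqcup X_2$ invertible \emph{before}
gluing, by adding finitely many unknowns and finitely many equations, all
supported in a fixed compact set. Call the result $\hT$. The same formula
defines an operator $T$ on $X_\rho$. There are a cutting map $I$ and a pasting
map $J$, with $JI=1$, which intertwine $T$ and $\hT$ up to $O(1/\rho)$. So
$J\hT^{-1}I$ is an approximate inverse of $T$ on both sides. One application
of the inverse function theorem then gives $\sigma_\rho$, the metrics, their
estimates and their uniqueness in the chosen gauge. This part of the proof is
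\S\ref{slin} and \S\ref{sweak}.

The rest of \S\ref{snonlin} proves two things for which \cite{KS} does not
give a full argument. One is polyhomogeneity. The other is that the family is
complete modulo diffeomorphisms, and not only among gauge-fixed solutions. For
this last statement the weights on the free ends must be chosen small, and
\S\ref{example} shows that it can fail otherwise. Everything else is proved
for all the weights allowed in \cite{KS}.

\subsection{Contents}
\begin{quote}
\S\ref{sb}: Cylindrical ends, the linear theory that we quote, and $X_\rho$.

\S\ref{sasd}: The equations, the weights and the cohomology spaces.

\S\ref{slin}: The uniform inverse.

\S\ref{snonlin}: Construction, regularity and completeness of the family.

\S\ref{smain}: The gluing theorem, and the example.
\end{quote}

\subsection{Acknowledgements}
The setting and the weights are those of \cite{KS}, and the individual devices
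used below are known. Patching inverses with slowly varying cut-off functions,
including ones whose squares sum to $1$, is standard in gauge theory. The
closest sources are Donaldson \cite[Ch.~3]{D1} and Fr{\o}yshov
\cite[Appendix~A]{Fr}, who splice one-sided inverses. Donaldson's note
\cite{D2} applies patching to a scalar equation, and uses the space $L^2_5$ as
we do. Localized representatives of the cokernel appear in \cite[\S7.2]{DK},
and localized orthogonality conditions in \cite{KS0}. Bordering an operator to
make it invertible is the `Grushin problem' of \cite{SZ}. The iteration in
\S\ref{sreg} follows the pattern of \cite{Ma,CMR}. The argument of
\S\ref{scomp} adapts Ebin's slice theorem \cite{Eb}, of which versions for
cylindrical ends are in \cite{Ko,No}. The contribution of this paper is the
combination of these devices into a complete proof, together with
Lemma~\ref{trans} and the example.

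\section{Gluing $b$-manifolds}\label{sb}

\subsection{Ends and expansions}\label{ends}
We identify a compact manifold with boundary with its interior. If $x$ is a
defining function for a boundary component $Z$, then $s=-\log x$ exhibits a
neighbourhood of $Z$ as an end $(0,\infty)\times Z$. We write
$u=O^\infty(e^{-\gamma s})$ if $u$ and each of its derivatives is
$O(e^{-\gamma s})$ with respect to a product metric.

An \emph{exponential polynomial} is a finite sum of terms $e^{-zs}s^nc(y)$,
where $c$ is smooth on $Z$, $n\geq0$ is an integer and $z\in\CX$. The numbers
$z$ are its \emph{exponents}. Let $\cA_\gamma$ be the space of sections of the
form
\[
\text{exponential polynomial}+O^\infty(e^{-\gamma s}).
\]
A section is \emph{polyhomogeneous} (phg) if it lies in every $\cA_\gamma$.
The exponents of an exponential polynomial in $e^{-\alpha s}L^2$ have real
part greater than $\alpha$. Hence a phg section in $e^{-\alpha s}L^2$ is
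$O^\infty(e^{-\mu s})$ for some $\mu>\alpha$.

A \emph{phg $b$-metric} is a smooth metric which on each end equals
$g_\infty+b$, where $g_\infty=ds^2+g_Z$ is a product metric, $b$ is phg, and
$b=O^\infty(e^{-\eta s})$ for some $\eta>0$.

\subsection{On elliptic $b$-operators}\label{facts}
Let $A$ be an elliptic operator whose coefficients converge on each end,
exponentially and with all derivatives, to those of a translation-invariant
elliptic operator $A_\infty$. Our operators have order two, except that some
rows may have order one. Ellipticity is then meant in the sense of \cite{DN},
and $L^p_{k-2}$ below is to be read as $L^p_{k-1}$ in those rows.

A number $z$ is an \emph{indicial root} if $A_\infty(e^{-zs}c(y))=0$ for some
$c\neq0$. The real parts of the indicial roots form a discrete set, the
\emph{critical weights}. We quote two classical facts \cite{AN,Kon,LM,Me}.
Mixed orders are treated in \cite{LM}.

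\begin{itemize}
\item[(F1)] Let $w>0$ be smooth and equal on each end to $e^{-\gamma s}$, with
$\gamma$ non-critical for that end. Then $A:wL^p_k\to wL^p_{k-2}$ is Fredholm
for $1<p<\infty$ and $k\geq2$. Its kernel and the annihilator of its range
consist of smooth sections. They do not depend on $p$ or $k$, and do not
change when $\gamma$ varies through non-critical values.

\item[(F2)] Let $\gamma_1<\gamma_2$, with $\gamma_2$ non-critical. Suppose
that $u\in e^{-\gamma_1s}L^2_k$ and $A_\infty u\in e^{-\gamma_2s}L^2_{k-2}$ on
an end. Then $u$ is the sum of an element of $e^{-\gamma_2s}L^2_k$ and an
exponential polynomial whose exponents are indicial roots with real part in
$(\gamma_1,\gamma_2)$. Also, $A_\infty$ maps the exponential polynomials onto
the exponential polynomials.
\end{itemize}

It follows that
\begin{equation}\label{gain}
u=O^\infty(1),\quad A_\infty u\in\cA_\gamma
\quad\Longrightarrow\quad u\in\cA_{\gamma'}\ \text{ for all }\gamma'<\gamma.
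\end{equation}
Indeed, after subtracting an exponential polynomial from $u$ we have
$A_\infty u=O^\infty(e^{-\gamma s})$. Now apply (F2), for every $k$, with a
non-critical $\gamma_2\in(\gamma',\gamma)$.

\subsection{The manifold $X_\rho$}\label{join}
Let $g_1$, $g_2$ be ASD phg $b$-metrics on oriented $4$-manifolds $X_1$,
$X_2$, and let $\eta>0$ be a decay rate valid on all their ends. Let $Y$ be a
closed $3$-manifold, possibly disconnected. Suppose that $X_1$ has ends
$\{t_1>0\}\times Y$ and $X_2$ has ends $\{t_2<0\}\times Y$, on which the $g_j$
tend to the same oriented product metric $g_0$. All other ends are called
\emph{free}.

Form $X_\rho$ by discarding $\{t_1\geq2\rho\}$ and $\{t_2\leq-2\rho\}$ and
identifying the remaining cylinders by $t:=t_1-\rho=t_2+\rho$. The \emph{neck}
is $\{|t|<\rho\}$. We put $t=-\rho$ on the rest of $X_1$ and $t=\rho$ on the
rest of $X_2$. Fix a cut-off function $\beta$, equal to $1$ on
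$(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$. The metric $g_\rho$
equals $g_1$ or $g_2$ off the neck, and on the neck
\[
g_\rho=g_0+\beta(1+t)(g_1-g_0)+\beta(1-t)(g_2-g_0).
\]
It is ASD outside $\{|t|\leq2\}$. The regions $X_\rho^1=\{t\leq\rho/2\}$ and
$X^2_\rho=\{t\geq-\rho/2\}$ are also subsets of $X_1$ and $X_2$ respectively,
and for every $m$
\begin{equation}\label{close}
\|g_\rho-g_j\|_{C^m(X^j_\rho)}=O(e^{-\eta\rho/2}),\qquad
\|g_\rho-g_1\|_{C^m(|t|\leq2)}=O(e^{-\eta\rho}).
\end{equation}
The metrics $g_\rho$ have uniformly bounded geometry. So the constants in the
Sobolev, multiplication and interpolation inequalities on $X_\rho$ are
independent of $\rho$. The same will be true of all constants called $C$.

\section{The anti-self-duality equations}\label{sasd}

\subsection{The equations}\label{eqns}
For a metric $g$ on an oriented $4$-manifold $X$, put
\[
E^0=TX,\qquad E^1=S^2_0T^*X,\qquad E^2=S^2_0\Lambda^+.
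\]
Each conformal class contains exactly one metric $g+h$ with $h$ a section of
$E^1$. Let $F(h)$ be the $g$-orthogonal projection to $E^2$ of the covariant
tensor $W^+(g+h)$. If $|h|$ is less than a universal constant, the projection
is injective on the bundle $E^2$ of $g+h$, so $F(h)=0$ if and only if $g+h$ is
ASD. In an oriented orthonormal frame, $F(h)$ is a universal smooth function
of the curvature of $g$ and of $j^2h=(h,\nabla h,\nabla^2h)$. It is affine in
$\nabla^2h$, and the coefficient of $\nabla^2h$ depends only on $h$.

Let $D$ be the linearization of $F$ at $0$, and let $L\xi$ be the trace-free
part of $\cL_\xi g$. The symbols of $L$ and $D$ form a short exact sequence
\cite{KK}. Thus $\DD=(D,L^*)$ and $L^*L$ are elliptic.

To compare the bundles $E^i$ of two metrics we always use the positive
symmetric isometry between the two inner products on $TX$. It depends smoothly
and pointwise on the metrics, and is the identity where they agree.

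\subsection{Weights}\label{weights}
Choose $\delta>0$ so that $[-\delta,\delta]$ contains no non-zero critical
weight of $\DD$ at $Y$. For each free end choose an exponent $\alpha>0$ which
is non-critical for $\DD$. On $\hX=X_1\sqcup X_2$ fix a smooth function
$\hw>0$, equal to $e^{-\delta t_j}$ on the ends to be glued and to
$e^{-\alpha s}$ on the free ends. Thus $\hw$ decays towards $Y$ on $X_1$ and
grows towards $Y$ on $X_2$.

On $X_\rho$ put $w=\hw|_{X_1}$ on $X^1_\rho$ and
$w=e^{-2\delta\rho}\hw|_{X_2}$ on $X^2_\rho$. Both formulae give
$e^{-\delta(t+\rho)}$ on the neck. We have $w\leq C$, and each derivative of
$\log w$ is bounded independently of $\rho$.

\subsection{The cohomology spaces}\label{cohom}
Define
\begin{align*}
H^1=H^{1,+}_1\oplus H^{1,-}_2&=\{h\in\hw L^2_5(\hX,E^1):\DD h=0\},\\
H^2=H^{2,+}_1\oplus H^{2,-}_2&=\hw L^2_3(\hX,E^2)\big/D\big(\hw L^2_5(\hX,E^1)\big),
\end{align*}
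where the summands are the contributions of $X_1$ and $X_2$. The dual of $H^2$
consists of the elements of the form $(\psi,0)$ in the annihilator of the
range of $\DD$. So by (F1) both spaces are finite-dimensional, and do not
depend on $\delta$ or on the Sobolev indices. We may therefore assume that
$\delta<\eta$.

\subsubsection{Remark}
These are the spaces of \cite{KS}. There $H^{2,\pm}$ is introduced as the
summand of the cokernel of $\DD$ belonging to $E^2$, and is identified in
\cite[\S4.3]{KS} with the kernel of $D^*$ in the dual weight. Solutions of the
adjoint of $\DD$ on a cylinder need not split into solutions of $D^*$ and of
$L$ \cite{AV}. We shall not assume any such splitting.

\section{Linear theory on $X_\rho$}\label{slin}

\subsection{The bordered operator}
On $\hX$ and on $X_\rho$ write
\[
U=L^2_5(E^1),\qquad V=L^2_3(E^2)\oplus L^2_4(E^0),
\]
and consider the operators $\hP=\hw^{-1}\DD\hw$ on $\hX$ and $P=w^{-1}\DD w$
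on $X_\rho$, from $U$ to $V$. The first does not depend on $\rho$. It is
Fredholm by (F1), and we identify its kernel with $H^1$.

Let $R$ be the range of $\hP$. The projection of $R$ to $L^2_3(E^2)$ and the
intersection of $R$ with $L^2_4(E^0)$ are closed subspaces of finite
codimension. Choose complements $K^2$ and $K^0$ for them. By density these may
be taken to consist of smooth sections of compact support. Then $K^2\cong H^2$,
and $K=K^2\oplus K^0$ is a complement of $R$.

Choose a compact domain $X'\subset\hX$ which contains these supports and on
which no non-zero element of $H^1$ vanishes identically. Let $\pi:U\to H^1$ be
restriction to $X'$ followed by $L^2(X')$-orthogonal projection. Then
\[
\hT:U\oplus K\to V\oplus H^1,\qquad \hT(u,v)=(\hP u-v,\ \pi u),
\]
is an isomorphism. For large $\rho$ the set $X'$ is also a subset of $X_\rho$.
So $K$ and $\pi$ make sense on $X_\rho$, and there we put
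\[
T:U\oplus K\to V\oplus H^1,\qquad T(u,v)=(Pu-v,\ \pi u).
\]

\subsection{The uniform inverse}

\begin{propn}\label{inv}
There is a constant $M$ such that, for all large $\rho$, $T$ is invertible and
$\|T^{-1}\|\leq M$.
\end{propn}

\begin{proof}
Fix a smooth function $\theta$, equal to $0$ on $(-\infty,-\frac12]$ and to a
right angle on $[\frac12,\infty)$. Put $\beta_1=\cos\theta(t/\rho)$ and
$\beta_2=\sin\theta(t/\rho)$. Then $\beta_j$ is supported in $X^j_\rho$, its
derivatives are $O(1/\rho)$, and $\beta_1^2+\beta_2^2=1$. Define maps between
sections over $X_\rho$ and sections over $X_1\sqcup X_2$ by
\[
Iu=(\beta_1u,\beta_2u),\qquad J(u_1,u_2)=\beta_1u_1+\beta_2u_2.
\]
They are uniformly bounded on $U$ and on $V$, and $JI=1$.

On $X^j_\rho$ the weights $w$ and $\hw$ differ by a constant factor. So by
\eqref{close} the coefficients of $\hP-P$ there are $O(e^{-\eta\rho/2})$ in
every $C^m$. Hence both
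\[
\hP\beta_j-\beta_jP=[\hP,\beta_j]+\beta_j(\hP-P)
\quad\text{and}\quad
P\beta_j-\beta_j\hP=[P,\beta_j]+\beta_j(P-\hP)
\]
have norm $O(1/\rho)$ as maps from $U$ to $V$.

For large $\rho$, both $I$ and $J$ act as the identity over $X'$. So they fix
$K$, and $\pi I=\pi$, $\pi J=\pi$. Extending them by the identity on the
summands $K$ and $H^1$, we get
\[
\hT I=IT+O(1/\rho),\qquad TJ=J\hT+O(1/\rho).
\]
Therefore the uniformly bounded operator $G=J\hT^{-1}I$ satisfies
$GT=1+O(1/\rho)$ and $TG=1+O(1/\rho)$. A Neumann series finishes the proof.
\end{proof}

\section{Nonlinear theory}\label{snonlin}

In this section $\rho$ is large and the background metric is $g=g_\rho$. For
small $r>0$, the set of gauge-fixed solutions of size less than $r$ is
\begin{equation}\label{Mr}
\cM_r=\{h:\ \|w^{-1}h\|_{L^2_5}<r,\ \ W^+(g+h)=0,\ \ L^*h\in wK^0\},
\end{equation}
where $h$ ranges over sections of $E^1$. By the Sobolev inequality,
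\begin{equation}\label{sob}
\|w^{-1}h\|_{C^{2,1/2}}\leq C\|w^{-1}h\|_{L^2_5}.
\end{equation}

\subsection{Construction of the family}\label{sweak}

\begin{propn}\label{family}
There is $r_0>0$ with the following property. For all large $\rho$ and
$1/\rho\leq r\leq r_0$, there are an open set $B\subset H^1$, containing the
ball of radius $r/4M$ about $0$, and smooth maps $\sigma_\rho:B\to H^2$ and
$a\mapsto h_a\in wU$, such that $a\mapsto h_a$ is a bijection from
$\sigma_\rho^{-1}(0)$ to $\cM_r$. Moreover
$\|w^{-1}h_a\|_{L^2_5}\leq C(|a|+e^{-(\eta-\delta)\rho})$.
\end{propn}

\begin{proof}
Put $f(u)=w^{-1}(F(wu),L^*(wu))$, so that $df(0)=P$. The section $f(0)$ is
supported in $\{|t|\leq2\}$, where $w^{-1}\leq Ce^{\delta\rho}$. By
\eqref{close},
\[
\|f(0)\|_V\leq Ce^{-(\eta-\delta)\rho}.
\]
Write $F(h)=\mathcal F(j^2h)$ and $q=w^{-1}j^2(wu)$. The linear map
$u\mapsto q$ is uniformly bounded from $L^2_5$ to $L^2_3$, and
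\[
w^{-1}\big(F(wu)-F(0)\big)=\int_0^1d\mathcal F(\tau wq)\,q\,d\tau .
\]
For small $|q|$, the right side is a smooth function of $q$ and the base
point. It vanishes at $q=0$, and its derivatives are bounded independently of
$\rho$, because those of $w$ are. In dimension four, substitution into such a
function is a smooth map on a ball in the algebra $L^2_3\subset C^0$, with
corresponding bounds. So $f$ is smooth, with $\|d^2f\|\leq C$, on a ball of
fixed radius in $U$.

Choose $r_0$ so small that on $\{\|u\|<r_0\}$ we have $\|df(u)-P\|\leq1/2M$,
and $|wu|$ is less than the constant of \S\ref{eqns}. On the convex set
$\{\|u\|<r\}\times K$, the derivative of
\[
\Phi(u,v)=(f(u)-v,\ \pi u)
\]
is within $1/2M$ of $T$. By Proposition~\ref{inv} and the inverse function
theorem, $\Phi$ is a diffeomorphism onto an open set containing the ball of
radius $r/2M$ about $\Phi(0)=(f(0),0)$, and $\Phi^{-1}$ is $2M$-Lipschitz.

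Let $B$ be the set of $a$ such that $(0,a)$ is in the image of $\Phi$. It
contains the stated ball, since $\|f(0)\|<1/(4M\rho)$ for large $\rho$. Write
$\Phi^{-1}(0,a)=(u_a,v_a)$, put $h_a=wu_a$, and let $\sigma_\rho(a)$ be the
component of $v_a$ in $K^2\cong H^2$. The Lipschitz bound gives the estimate.

We have $F(h_a)=w\sigma_\rho(a)$, $L^*h_a\in wK^0$ and $\pi u_a=a$. So
$\sigma_\rho^{-1}(0)$ injects into $\cM_r$. Conversely, if $wu\in\cM_r$, then
$f(u)\in K^0$ and $\Phi(u,f(u))=(0,\pi u)$. Thus $u=u_a$ and
$\sigma_\rho(a)=0$ for $a=\pi u$.
\end{proof}

Below we decrease $r_0$ finitely many times, independently of $\rho$.

\subsection{Regularity}\label{sreg}

\begin{propn}\label{reg}
Every $h\in\cM_r$ is smooth, and is phg on the free ends.
\end{propn}

\begin{proof}
Since $|h|\leq Cr_0$, the equations $F(h)=0$, $L^*h=wv$, where $v\in K^0$,
form a quasilinear elliptic system. By \eqref{sob}, $h$ is bounded in
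$C^{2,1/2}$. Repeated use of interior Schauder theory \cite{DN} on unit balls
shows that $h$ is smooth and that each of its derivatives is bounded. On a
free end we also have $h=O(e^{-\alpha s})$. The interpolation inequality
$\|h\|^2_{C^m}\leq C_m\|h\|_{C^0}\|h\|_{C^{2m}}$ on unit balls then gives
$h=O^\infty(e^{-\alpha s/2})$.

Write $g=g_\infty+b$ on this end, and choose $\nu>0$ so that $b$ and $h$ are
$O^\infty(e^{-2\nu s})$. Identify the bundles of $g$ with those of $g_\infty$.
The identification is a smooth function of $b$, so it is phg by Taylor's
formula. Beyond the support of $v$, the equations take the form
\[
\DD_\infty h=\ell(j^2b)+N(j^2b,j^2h).
\]
Here the jets are taken with respect to $g_\infty$, and $\ell$, $N$ are smooth
translation-invariant fibre maps, with $\ell$ affine and $N$ vanishing to
second order at $0$.

Suppose that $h\in\cA_\gamma$ with $\gamma\geq2\nu$; this holds for
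$\gamma=2\nu$. Write $(j^2b,j^2h)=q+q'$, where $q$ is a real exponential
polynomial and $q'=O^\infty(e^{-\gamma s})$. Then $q=O^\infty(e^{-2\nu s})$,
so $N(q)$ is phg by Taylor's formula. Also
\[
N(q+q')-N(q)=\int_0^1dN(q+\tau q')\,q'\,d\tau=O^\infty(e^{-(\gamma+2\nu)s}).
\]
Thus $\DD_\infty h\in\cA_{\gamma+2\nu}$, and $h\in\cA_{\gamma+\nu}$ by
\eqref{gain}. By induction $h$ is phg.
\end{proof}

\subsection{Completeness}\label{scomp}
It remains to show that nearby ASD metrics can be put into the gauge of
\eqref{Mr}.

\subsubsection{Definition}\label{small}
The weights are \emph{small} if, on each free end, $\alpha<\eta$ and
$[-\alpha,\alpha]$ contains no non-zero critical weight of $L^*L$. This holds
for all $\alpha$ close enough to $0$, and is no condition if $X_\rho$ is closed.

\subsubsection{Notation}
Let $\mathfrak k$ be the finite-dimensional space spanned by the vector fields
$\p_s$ and the Killing fields of the cross-sections on the free ends, each
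multiplied by a fixed cut-off function equal to $1$ for large $s$. Put
$\cG=\mathfrak k\oplus wL^2_6(E^0)$.

The section of $E^1$ representing the conformal class of a metric $g'$ is
$[g']=4g'/\tr_gg'-g$. So the infinitesimal action of a vector field $\xi$ at
$h$ is
\[
L_h\xi=\cL_\xi(g+h)-\tfrac14\tr_g\big(\cL_\xi(g+h)\big)\,(g+h).
\]

\begin{lemma}\label{trans}
If the weights are small and $h\in\cM_r\cup\{0\}$, then
$L^*L_h\cG+wK^0=wL^2_4(E^0)$.
\end{lemma}

\begin{proof}
(i) \emph{A Korn inequality.} Let $\cH$ be the space of vector fields
$\xi\in w^{-1}L^2_1$ which are $L^2$-orthogonal to $wK^0$ and satisfy
$L\xi\in L^2$. By Proposition~\ref{inv}, any $\psi\in L^2_4(E^0)$ equals
$w^{-1}L^*(wu)$ modulo $K^0$, for some $u$ with $\|u\|_U\leq M\|\psi\|_{L^2_4}$.
For $\xi\in\cH$ we get
$\langle w\xi,\psi\rangle=\langle wL\xi,u\rangle$, and hence
$\|w\xi\|_{L^2_{-4}}\leq M\|wL\xi\|_{L^2}$.

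Now apply to $\zeta=w\xi$ the Bochner inequality and the interpolation
inequality,
\[
\|\zeta\|_{L^2_1}\leq C(\|L\zeta\|_{L^2}+\|\zeta\|_{L^2}),\qquad
\|\zeta\|_{L^2}\leq\epsilon\|\zeta\|_{L^2_1}+C_\epsilon\|\zeta\|_{L^2_{-4}}.
\]
Since $|L\zeta-wL\xi|\leq C|\zeta|$ and $w\leq C$, we obtain
\begin{equation}\label{korn}
\|w\xi\|_{L^2_1}\leq C\|L\xi\|_{L^2}\qquad(\xi\in\cH).
\end{equation}
In particular $\cH$ is a Hilbert space with norm $\|L\xi\|_{L^2}$.

(ii) \emph{Solution of the equation.} By \eqref{sob},
$|h|+|\nabla h|\leq Crw$. This supplies exactly the factor $w$ in
\eqref{korn}:
\[
\|L_h\xi-L\xi\|_{L^2}\leq Cr\|w\xi\|_{L^2_1}\leq\tfrac12\|L\xi\|_{L^2}
\]
if $r_0$ is small. So the form $\langle L_h\xi,L\zeta\rangle$ is bounded and
coercive on $\cH$. Let $\psi\in wL^2_4$. By \eqref{korn} and the Lax--Milgram
lemma there is $\xi\in\cH$ with
$\langle L_h\xi,L\zeta\rangle=\langle\psi,\zeta\rangle$ for all $\zeta\in\cH$.
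As $\cH$ contains every test field orthogonal to $wK^0$, we have
$L^*L_h\xi-\psi\in wK^0$. The operator $L^*L_h$ is elliptic because $|h|$ is
small, and interior estimates give $\xi\in w^{-1}L^2_6$. If $X_\rho$ is
closed, we are done.

(iii) \emph{The free ends.} By Proposition~\ref{reg} and \S\ref{ends}, both
$h$ and $g-g_\infty$ are $O^\infty(e^{-\mu s})$ for some
$\mu\in(\alpha,2\alpha)$. So are the coefficients of $L^*L_h-A_\infty$, where
$A_\infty=L_\infty^*L_\infty$. This shows that $L^*L_h\cG\subset wL^2_4$, and
it remains to prove that $\xi\in\cG$.

We have $A_\infty\xi\in e^{-(\mu-\alpha)s}L^2_4$. By (F2) and the smallness of
the weights, $\xi=\kappa+\xi'$, where $\kappa$ is an exponential polynomial
with purely imaginary exponents and $\xi'\in e^{-(\mu-\alpha)s}L^2_6$. It
follows that $A_\infty\xi\in e^{-\alpha s}L^2_4$, and (F2) now gives
$\xi'\in e^{-\alpha s}L^2_6$. Since $L\xi\in L^2$, the exponential polynomial
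$L_\infty\kappa$ is in $L^2$, and so it vanishes.

Write $\kappa=\lambda\p_s+\omega$ with $\omega$ tangent to the cross-section
$Z$, and denote $\p_s$-derivatives by dots. The equation $L_\infty\kappa=0$ says
\[
\dot\omega=-\grad_Z\lambda,\qquad \cL_\omega g_Z=2\dot\lambda\,g_Z .
\]
Thus $\dv_Z\omega=3\dot\lambda$ and $3\ddot\lambda=\Delta_Z\lambda$, where
$\Delta_Z\geq0$. As the exponents are imaginary, $\lambda$ has no component in
a positive eigenspace of $\Delta_Z$, so it depends only on $s$. Integrating
$\dv_Z\omega$ over $Z$ gives $\dot\lambda=0$. Hence $\lambda$ is constant and
$\omega$ is a fixed Killing field of $Z$. Therefore $\xi\in\cG$.
\end{proof}

\begin{propn}\label{complete}
Suppose that the weights are small, and fix a large integer $m$. There is an
open set $\cN\subset wL^2_m(E^1)$, containing $0$ and $\cM_r$, such that every
smooth ASD metric $g+h'$ with $h'\in\cN$ is conformally diffeomorphic to $g+h''$
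for some $h''\in\cM_r$.
\end{propn}

\begin{proof}
Fix $\rho$ and $h\in\cM_r\cup\{0\}$. By Proposition~\ref{reg} and
\S\ref{ends}, $h\in wL^2_m$. For small $\xi=\kappa+\xi'$ in
$\cG=\mathfrak k\oplus wL^2_6$, let $\phi_\xi$ be the diffeomorphism
$p\mapsto\exp_p\xi'(p)$ followed by the time-one flow of $\kappa$. Consider
\[
\Psi(\xi,h')=[\phi_\xi^*(g+h')].
\]
This is a $C^1$ map from a neighbourhood of $(0,h)$ in $\cG\times wL^2_m$ to
$wL^2_5$. Indeed, far out on a free end the flow of $\kappa$ preserves
$g_\infty$, and $g+h'-g_\infty\in wL^2_m$ because $\alpha<\eta$. All points
move a bounded distance, so $w$ changes by a bounded factor. The claim thus
reduces to uniform estimates on unit balls. There it is the standard fact that
the pull-back of a sufficiently differentiable tensor by an $L^2_6$ map is, as
an element of $L^2_5$, a $C^2$ function of the tensor and the map
(cf.\ \cite{Eb}).

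The $C^1$ map
\[
(\xi,v,h')\longmapsto L^*\Psi(\xi,h')-wv\in wL^2_4,\qquad v\in K^0,
\]
vanishes at $(0,w^{-1}L^*h,h)$. Its derivative there in the first two
variables is $(\xi,v)\mapsto L^*L_h\xi-wv$, which is a surjection of Hilbert
spaces by Lemma~\ref{trans}. By the implicit function theorem, for every $h'$
in a neighbourhood of $h$ there is a small $\xi$ such that $h''=\Psi(\xi,h')$
satisfies $L^*h''\in wK^0$ and $\|w^{-1}h''\|_{L^2_5}<r$.

If $g+h'$ is ASD then so is $g+h''$, and hence $h''\in\cM_r$. In that case
$\phi_\xi$ is a $C^3$ conformal map between smooth metrics, so it is smooth.
Let $\cN$ be the union of these neighbourhoods.
\end{proof}

\section{Main theorem}\label{smain}

\subsection{Gluing ASD $b$-manifolds}

\begin{result}[Kovalev--Singer]\label{main}
Let $g_1$, $g_2$ be ASD polyhomogeneous $b$-metrics on $X_1$, $X_2$ which tend
to the same cylindrical metric at $Y$, and let $(X_\rho,g_\rho)$ be as in
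\S\ref{join}. Let the weights and the cohomology spaces be as in
\S\ref{weights} and \S\ref{cohom}. There are constants $r_0,C>0$ such that,
for all sufficiently large $\rho$ and all $r\in[1/\rho,r_0]$, there are a
neighbourhood $B$ of $0$ in $H^{1,+}_1\oplus H^{1,-}_2$, a smooth map
\[
\sigma_\rho:B\to H^{2,+}_1\oplus H^{2,-}_2,
\]
and ASD metrics $\tilde g_a=g_\rho+h_a$ on $X_\rho$, for
$a\in\sigma_\rho^{-1}(0)$, with the following properties.
\begin{enumerate}
\item[(i)] The map $a\mapsto h_a$ is a bijection from $\sigma_\rho^{-1}(0)$ to
the set \eqref{Mr} of all gauge-fixed ASD perturbations of $g_\rho$ of size
less than $r$.
\item[(ii)] $\sup_{X_\rho}|\tilde g_a-g_\rho|\leq
C\min\{r,\ |a|+e^{-(\eta-\delta)\rho}\}$. In particular, for $r=1/\rho$ this
tends to $0$ as $\rho\to\infty$, uniformly in $a$.
\item[(iii)] Each $\tilde g_a$ is a smooth polyhomogeneous $b$-metric which
agrees with $g_\rho$ at $\p X_\rho$.
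\item[(iv)] Suppose that the weights are chosen small, in the sense of
\S\ref{small}. Then, for large $m$, $g_\rho$ has a $wL^2_m$-neighbourhood
which contains all the $\tilde g_a$, and in which every smooth ASD metric is
conformally diffeomorphic to some $\tilde g_a$.
\end{enumerate}
\end{result}

\begin{proof}
Proposition~\ref{family} and \eqref{sob} give (i) and (ii). They also give
$|h_a|\leq Crw$, so $h_a$ vanishes at $\p X_\rho$. With
Proposition~\ref{reg}, this gives (iii). Part (iv) is
Proposition~\ref{complete}.
\end{proof}

\subsection{Large weights}\label{example}
We end by showing that some restriction on the weights is needed in (iv).
Nothing above depends on this example.

Let $X_1$ be a flat $4$-torus with two points removed. Put
$g_1=\Omega^2g_{\rm flat}$, where $\Omega>0$ is the reciprocal of the distance
to the puncture near each puncture. Both ends are then product cylinders over
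$S^3$. Glue one of them to $X_2=\RE\times S^3$, so that $(X_\rho,g_\rho)$ is
isometric to $(X_1,g_1)$. Use the same exponent $\alpha$ on the two free ends.

The finite-dimensional spaces $H^1$ decrease as $\alpha$ grows, so they are
constant for large $\alpha$. An element $h$ of this limiting space decays
faster than every exponential on the free ends. There each $SO(4)$-isotypic
component of $h$ solves a system of ordinary differential equations with
constant coefficients and finitely many characteristic roots. It is therefore
an exponential polynomial, and so vanishes. Thus $h=0$ on $X_2$ and on the
free end of $X_1$.

With respect to the flat metric, $k=\Omega^{-2}h$ satisfies $Dk=0$, by
conformal invariance, and $L^*k$ is an expression of order zero in $k$. The
symbol of the flat operator $D^*D$ at a covector $\zeta$ is a non-zero
multiple of $|\zeta|^4$ times the projection onto the trace-free tensors
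annihilated by $\zeta$. So $\Delta^2k$ is a third-order operator applied to
$L^*k$, and locally $|\Delta^2k|\leq C\sum_{i\leq3}|\nabla^ik|$. Solutions of
this inequality which vanish on an open set vanish identically, by Protter's
Carleman estimate \cite{Pr}. Hence $H^1=0$ for large $\alpha$, and the family
in Theorem~\ref{main} has at most one member.

On the other hand, vary the lattice of the torus through pairwise non-similar
lattices, and identify small balls about the punctures isometrically. This
gives conformally flat metrics on $X_\rho$ which equal $g_\rho$ outside a fixed
compact set and converge smoothly to $g_\rho$. By Liouville's theorem they are
pairwise conformally inequivalent. So the conclusion of (iv) fails for large
$\alpha$.

\begin{thebibliography}{99}

\bibitem{AV} A.~G. Ache and J.~A. Viaclovsky, \emph{Asymptotics of the
self-dual deformation complex}, J. Geom. Anal. \textbf{25} (2015), 951--1000;
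arXiv:1201.1028.

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Properties of solutions of
ordinary differential equations in Banach space}, Comm. Pure Appl. Math.
\textbf{16} (1963), 121--239.

\bibitem{CMR} R.~J. Conlon, R. Mazzeo and F. Rochon, \emph{The moduli space of
asymptotically cylindrical Calabi--Yau manifolds}, Comm. Math. Phys.
\textbf{338} (2015), 953--1009.

\bibitem{D1} S.~K. Donaldson, \emph{Floer homology groups in Yang--Mills
theory}, Cambridge University Press, 2002.

\bibitem{D2} S.~K. Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as
a model gluing problem}, arXiv:1007.4218.

\bibitem{DF} S.~K. Donaldson and R. Friedman, \emph{Connected sums of
self-dual manifolds and deformations of singular spaces}, Nonlinearity
\textbf{2} (1989), 197--239.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of
four-manifolds}, Oxford University Press, 1990.

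\bibitem{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for
elliptic systems of partial differential equations}, Comm. Pure Appl. Math.
\textbf{8} (1955), 503--538.

\bibitem{Eb} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc.
Sympos. Pure Math. \textbf{15} (1970), 11--40.

\bibitem{Fl} A. Floer, \emph{Self-dual conformal structures on $l\CX P^2$},
J. Differential Geom. \textbf{33} (1991), 551--573.

\bibitem{Fr} K.~A. Fr{\o}yshov, \emph{Monopoles over 4-manifolds containing
long necks, II}, arXiv:math/0503197.

\bibitem{KK} A.~D. King and D. Kotschick, \emph{The deformation theory of
anti-self-dual conformal structures}, Math. Ann. \textbf{294} (1992), 591--609.

\bibitem{Kon} V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic
equations in domains with conical or angular points}, Trudy Moskov. Mat.
Obshch. \textbf{16} (1967), 209--292.

\bibitem{Ko} A. Kovalev, \emph{Ricci-flat deformations of asymptotically
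cylindrical Calabi--Yau manifolds}, arXiv:math/0612715.

\bibitem{KS0} A. Kovalev and M. Singer, \emph{Gluing theorems for
anti-self-dual metrics}, arXiv:math/9802055.

\bibitem{KS} A. Kovalev and M. Singer, \emph{Gluing theorems for complete
anti-self-dual spaces}, Geom. Funct. Anal. \textbf{11} (2001), 1229--1281.
Section numbers refer to arXiv:math/0009158.

\bibitem{La} T. Langlais, \emph{Analysis and spectral theory of
neck-stretching problems}, arXiv:2301.03513.

\bibitem{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential
operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{12} (1985), 409--447.

\bibitem{Ma} R. Mazzeo, \emph{Regularity for the singular Yamabe problem},
Indiana Univ. Math. J. \textbf{40} (1991), 1277--1299.

\bibitem{Me} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem},
A~K Peters, 1993.

\bibitem{No} J. Nordstr\"om, \emph{Deformations of asymptotically cylindrical
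$G_2$ manifolds}, arXiv:0705.4444.

\bibitem{Pr} M.~H. Protter, \emph{Unique continuation for elliptic equations},
Trans. Amer. Math. Soc. \textbf{95} (1960), 81--91.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra
for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007),
2095--2141.

\end{thebibliography}

\end{document}
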